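\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,tikz-cd,hyperref}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\KK}{\mathbb{K}}\newcommand{\LL}{\mathbb{L}}\newcommand{\GW}{\mathbb{GW}}
\newcommand{\E}{\mathbb{E}}\newcommand{\F}{\mathbb{F}}\newcommand{\Sph}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}\newcommand{\lto}{\longrightarrow}\newcommand{\wF}{\widetilde{F}}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Hyp}{Hyp}\DeclareMathOperator{\Span}{Span}
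\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Bil}{Bil}\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{introthm}{Theorem}\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}\newtheorem{Notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}\newtheorem{ex}[thm]{Example}\newtheorem*{rem*}{Remark}

\title{On the hermitian \textit{K}-theory of pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

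\begin{abstract}
Land and Tamme constructed a ring spectrum which measures the failure of excision for all localizing invariants on a pullback square of ring spectra. We extend their result to all localizing invariants of Poincar\'e categories, such as Grothendieck--Witt theory and $L$-theory. It holds for arbitrary Poincar\'e structures, with no assumption on the maps and without inverting $2$. The new ring is a $2\times2$ matrix ring with the two Land--Tamme rings on its diagonal.

We deduce excision on Tor-independent squares for finitary invariants, and excision and nilinvariance for truncating invariants. We also show that the literal hermitian analogue of the theorem of Land and Tamme is false, already for symmetric forms on the coordinate axes over $\F_2$.
\end{abstract}

\maketitle

\section*{Introduction}

Algebraic $K$-theory does not in general send a pullback square of $\E_1$-rings
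\begin{equation}\label{sq}\tag{$\square$}
\begin{tikzcd}
A \ar[r,"g"] \ar[d,"f"'] & B \ar[d]\\
A' \ar[r] & B'
\end{tikzcd}
\end{equation}
to a pullback square. The main theorem of Land and Tamme \cite{LT} determines the error. They construct a ring $A'\odot B$, with underlying spectrum $A'\otimes_AB$, such that every localizing invariant $E$ makes the square cartesian once $B'$ is replaced by $A'\odot B$. Hence there is a fibre sequence
\begin{equation}\label{eq:LT}
E(A)\lto E(A')\times_{E(B')}E(B)\lto \fib\big(E(A'\odot B)\to E(B')\big).
\end{equation}
This has since been extended to squares of stable $\infty$-categories \cite{BKRS}, to pointed bimodules in place of $B'$ \cite{LT2}, and to monads on dualizable categories \cite[\S5]{He}.

None of these results applies to Grothendieck--Witt theory $\GW$ or to $L$-theory $\LL$, which depend on a Poincar\'e structure in the sense of \cite{I}. There is a visible obstacle: an involution on \eqref{sq} identifies $A'\odot B$ with the opposite of $B\odot A'$, and not with its own opposite. The excision theorems for Poincar\'e categories known to us require one of the two maps out of $A$ to be a localization, see \cite[\S4.4]{II} and \cite[\S4]{CHN}. They give no formula when excision fails.

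Our main result is such a formula. A \emph{Poincar\'e ring} is an $\E_1$-ring $A$ with a Poincar\'e structure $\Phi_A$ on $\Perf(A)$. From now on \emph{localizing invariant} means Karoubi-localizing invariant of Poincar\'e categories, unless we say otherwise. We write $I$ and $J$ for the fibres of $f$ and $g$, and $\Hyp(B')$ for the hyperbolic Poincar\'e category of $\Perf(B')$.

\begin{mainthm}
Every pullback square \eqref{sq} of Poincar\'e rings functorially determines a Poincar\'e ring $A'\boxdot B$ and a map $A'\boxdot B\to\Hyp(B')$ such that, for every localizing invariant $F$, there is a natural fibre sequence
\[
F(A)\lto F(A')\times_{F(B')}F(B)\lto\fib\big(F(A'\boxdot B)\to F(\Hyp(B'))\big).
\]
The underlying ring is a matrix ring
\[
A'\boxdot B\simeq\begin{pmatrix}B\odot A'&\Sigma J\otimes_AB\\ \Sigma I\otimes_AA'&A'\odot B\end{pmatrix}.
\]
The duality exchanges the two rows up to a shift. The Poincar\'e structure restricts on them to the \emph{defects} $\cof(f_!\Phi_A\to\Phi_{A'})$ and $\cof(g_!\Phi_A\to\Phi_B)$.
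\end{mainthm}

\begin{rem*}
For hyperbolic squares this gives back \eqref{eq:LT}, see Remark~\ref{rem:LT}. At the other extreme, $\LL$ vanishes on hyperbolic categories. So the failure of excision in $L$-theory is the absolute $L$-theory of $A'\boxdot B$.
\end{rem*}

The first consequence drawn in \cite{LT} is that excision holds whenever $A'\otimes_AB\to B'$ is an equivalence. In the hermitian setting this is no longer formal, since the off-diagonal entries of $A'\boxdot B$ need not vanish. We prove it by an infinite sequence of surgeries on the category $\Perf(A'\boxdot B)$. We call a Poincar\'e ring \emph{quadratic} if its Poincar\'e structure has no linear part, and an invariant \emph{finitary} if it preserves sequential colimits. Both $\GW$ and $\LL$ are finitary.

\begin{introthm}\label{thmA}
Every finitary localizing invariant sends Tor-independent pullback squares of Poincar\'e rings (Definition~\ref{def:tor}) to pullback squares. For quadratic Poincar\'e rings, Tor-independence is equivalent to $A'\otimes_AB\to B'$ being an equivalence.
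\end{introthm}

For connective rings a condition on $\pi_0$ suffices, provided that the invariant only sees $\pi_0$.

\begin{introthm}\label{thmB}
Let $F$ be a truncating invariant (Definition~\ref{def:trunc}).
\begin{enumerate}
\item If \eqref{sq} is a pullback square of connective quadratic Poincar\'e rings and $\pi_0(A'\otimes_AB)\to\pi_0(B')$ is bijective, then $F$ sends \eqref{sq} to a pullback square.
\item $F$ inverts every map of connective quadratic Poincar\'e rings which is surjective on $\pi_0$ with nilpotent kernel.
\end{enumerate}
\end{introthm}

This applies to $\LL$. For Milnor squares of discrete rings, the resulting Mayer--Vietoris sequence goes back to Ranicki \cite[Chapter 6]{Ran}. It follows that the strengthening of Suslin's excision theorem in \cite[Theorem A]{LT} holds for quadratic Grothendieck--Witt theory, with the same bound (Corollary~\ref{cor:GW}).

One would like the Main Theorem to have exactly the shape of the original, with a single new corner that makes the square cartesian. This is impossible, even if one allows an arbitrary Poincar\'e category in the corner and only asks about one invariant.

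\begin{introthm}\label{thmC}
Let \eqref{sq} be the Milnor square with $A=\F_2[x,y]/(xy)$, $A'=\F_2[x]$, $B=\F_2[y]$ and $B'=\F_2$, with the Poincar\'e structures given by symmetric bilinear forms. Then no commutative square of Poincar\'e categories which extends $\Perf(A')\leftarrow\Perf(A)\to\Perf(B)$ is sent to a pullback by $\GW$.
\end{introthm}

Two questions remain open here. We do not know whether Theorem~\ref{thmA} holds for invariants which are not finitary, nor whether a corner exists for rings with involution in which $2$ is invertible.

\medskip

The proof of the Main Theorem follows the strategy of Tamme \cite{Tam} and Land--Tamme \cite{LT}, who embed $\Perf(A)$ in a category of arrows $X\otimes_{A'}B'\to Y\otimes_BB'$ and compute the quotient. That category has no duality. We use spans $X\otimes_{A'}B'\leftarrow W\to Y\otimes_BB'$ instead, that is, Ranicki's algebraic cobordisms. The quotient then has two generators, which the duality exchanges. The resulting structure, two dual objects with a form on each, resembles the one underlying Cappell's unitary nilpotent groups \cite{Cap}.

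\section{The main theorem}

\begin{Notation}
A \emph{Poincar\'e category} is a small stable $\infty$-category $\cC$ with a reduced $2$-excisive functor $\Phi\colon\cC^\op\to\Sp$ whose cross effect has the form $\Bil(x,y)=\map(x,Dy)$ for an equivalence $D$. Its linear part is $\Lambda(x)=\cof(\Bil(x,x)_{hC_2}\to\Phi(x))$. We identify $\Ind(\cC)$ with the exact functors $\cC^\op\to\Sp$, so that $\Lambda\in\Ind(\cC)$. We write $f^*$ and $f_!$ for restriction and left Kan extension along an exact functor $f$. Subcategories are full and stable. A subcategory $\cA\subseteq\cC$ gives a localization sequence $\Gamma_\cA\to\mathrm{id}\to L_\cA$ of endofunctors of $\Ind(\cC)$, where $\Gamma_\cA$ is the coreflection onto $\Ind(\cA)$.
\end{Notation}

We use the following facts about Poincar\'e categories.
\begin{enumerate}
\item[(P1)] Left Kan extension along an exact functor preserves reduced $2$-excisive functors and commutes with taking linear and bilinear parts. These two parts jointly detect equivalences \cite[\S1]{I}.
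\item[(P2)] Limits and filtered colimits of Poincar\'e categories are formed on underlying categories, with the limit or colimit of the Poincar\'e structures \cite[\S6.1]{I}.
\item[(P3)] If $\cA\subseteq\cN$ is closed under the duality and $p\colon\cN\to\cN/\cA$ is the Verdier quotient, then $(\cA,\Phi|_\cA)\to(\cN,\Phi)\to(\cN/\cA,p_!\Phi)$ is a sequence of Poincar\'e categories. Up to idempotent completion, these are the \emph{Poincar\'e--Karoubi sequences} \cite[\S1]{II}.
\item[(P4)] The functor $\Hyp(\cK)=(\cK\times\cK^\op,\map)$ is left adjoint to forgetting the Poincar\'e structure \cite[\S7.2]{I}. It sends Verdier sequences to Poincar\'e--Karoubi sequences.
\end{enumerate}

\begin{dfn}
A \emph{localizing invariant} is a functor from Poincar\'e categories to a stable $\infty$-category which sends Poincar\'e--Karoubi sequences to fibre sequences. It inverts idempotent completion and preserves finite products.

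A map of Poincar\'e rings is a ring map together with a refinement of extension of scalars to a Poincar\'e functor. A square \eqref{sq} of Poincar\'e rings is a \emph{pullback square} if the underlying square of rings is one, and if
\[
\Phi_A(x)\simeq\Phi_{A'}(x\otimes_AA')\times_{\Phi_{B'}(x\otimes_AB')}\Phi_B(x\otimes_AB)
\]
via the canonical map, for all $x\in\Perf(A)$.
\end{dfn}

The second condition only concerns linear parts. It is automatic for the quadratic structures $\Bil(x,x)_{hC_2}$ and for the symmetric structures $\Bil(x,x)^{hC_2}$. By \cite[Lemma 1.10]{LT}, a Poincar\'e ring is the same as an idempotent complete Poincar\'e category with a chosen generator.

The main examples of localizing invariants are $\GW$ and $\LL$. By \cite[Introduction]{IV} there are natural fibre sequences
\begin{equation}\label{eq:IV}
\KK_{hC_2}\lto\GW\lto\LL,\qquad\qquad L\lto\LL\lto\cof(K\to\KK)^{tC_2},
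\end{equation}
where $K$ and $\KK$ are connective and non-connective $K$-theory and $L$ is ordinary $L$-theory. The functors $K$, $\KK$ and $L$ preserve filtered colimits, and $\cof(K\to\KK)$ is coconnective. So $\GW$ and $\LL$ are finitary.

\begin{lemma}\label{lem:quot}
In the situation of \textup{(P3)}, let $i\colon\cA\to\cN$ be the inclusion. Then
\[
i_!i^*\Phi\lto\Phi\lto p^*p_!\Phi
\]
is a fibre sequence. The last term has linear part $L_\cA\Lambda$ and bilinear part $(x,y)\mapsto(L_\cA Dy)(x)$.
\end{lemma}
\begin{proof}
The composite is canonically null, as $p^*p_!\Phi$ vanishes on $\cA$. We apply (P1). On linear parts we get $\Gamma_\cA\Lambda\to\Lambda\to L_\cA\Lambda$. On bilinear parts, viewed in $\Ind(\cN)\otimes\Ind(\cN)$, we get
\[
(\Gamma_\cA\otimes\Gamma_\cA)\Bil\lto\Bil\lto(L_\cA\otimes L_\cA)\Bil.
\]
For $a\in\cA$ the object $\Bil(-,a)=Da$ lies in $\cA$. Hence $(L_\cA\otimes\Gamma_\cA)\Bil$ vanishes, and by symmetry so does $(\Gamma_\cA\otimes L_\cA)\Bil$. Both claims follow.
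\end{proof}

Here is the precise form of the Main Theorem. We also write $f$ and $g$ for the extension of scalars functors.

\begin{thm}[Main Theorem]\label{thm:main}
To a pullback square \eqref{sq} of Poincar\'e rings one can functorially attach a Poincar\'e ring $C=A'\boxdot B$ and exact functors $k_1\colon\Perf(A')\to\Perf(C)$ and $k_2\colon\Perf(B)\to\Perf(C)$ with the following properties. Put $\alpha=k_1f$, $\beta=k_2g$, $e_1=\alpha(A)$ and $e_2=\beta(A)$.
\begin{enumerate}
\item We have $C\simeq e_1\oplus e_2$. There are equivalences of rings $\End(e_1)\simeq B\odot A'$ and $\End(e_2)\simeq A'\odot B$, and equivalences of right $A$-modules
\[
\map(e_1,e_2)\simeq\Sigma I\otimes_AA',\qquad\map(e_2,e_1)\simeq\Sigma J\otimes_AB.
\]
\item We have $D\alpha\simeq\Sigma\beta D$ and $D\beta\simeq\Sigma\alpha D$, as well as
\[
k_1^*\Phi_C\simeq\cof(f_!\Phi_A\to\Phi_{A'}),\qquad k_2^*\Phi_C\simeq\cof(g_!\Phi_A\to\Phi_B).
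\]
\item For the constant square with value $B'$, the underlying ring is $B'\times B'$ and $k_1$ identifies the Poincar\'e category with $\Hyp(B')$. The resulting map $C\to\Hyp(B')$ is given on the diagonal by the multiplication maps $B\otimes_AA'\to B'$ and $A'\otimes_AB\to B'$.
\item For every localizing invariant $F$ there is a natural fibre sequence
\[
F(A)\lto F(A')\times_{F(B')}F(B)\lto\fib\big(F(C)\to F(\Hyp(B'))\big).
\]
\end{enumerate}
\end{thm}

We write $\cA,\cA',\cB,\cB'$ for the four Poincar\'e categories of perfect modules. Let $\Span(\cB')$ be the category of diagrams $X\leftarrow W\to Y$ in $\cB'$, with the Poincar\'e structure $\Phi(X)\times_{\Phi(W)}\Phi(Y)$. This is the first stage of the hermitian $Q$-construction \cite[\S2.1]{II}. The dual of a span is $DX\leftarrow DX\times_{DW}DY\to DY$. Evaluation at either end and the inclusion of the constant spans are Poincar\'e functors. We form the Poincar\'e category
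\[
\cN=\cA'\times_{\cB'}\Span(\cB')\times_{\cB'}\cB.
\]
Its objects are triples $(X,W,Y)$ with $X\in\cA'$, $Y\in\cB$ and a span $X_{B'}\leftarrow W\to Y_{B'}$, where the subscript denotes extension of scalars. We have
\begin{align}
\Phi_\cN(X,W,Y)&=\Phi_{A'}(X)\times_{\Phi_{B'}(W)}\Phi_B(Y),\label{eq:PhiN}\\
\map\big((X,W,Y),(X',W',Y')\big)&=\map(X,X')\times_{\map(W,X'_{B'})}\map(W,W')\times_{\map(W,Y'_{B'})}\map(Y,Y').\label{eq:mapN}
\end{align}
There are Poincar\'e functors $i\colon\cA\to\cN$, $x\mapsto(fx,x_{B'},gx)$, and $\pi\colon\cN\to\cA'\times\cB$. There are also exact functors $j_1(X)=(X,0,0)$ and $j_2(Y)=(0,0,Y)$.

\begin{lemma}\label{lem:N}
The functor $i$ is fully faithful and $\Phi_A\simeq i^*\Phi_\cN$. Moreover,
\[
(\cB',\Omega\Phi_{B'})\lto\cN\overset{\pi}{\lto}\cA'\times\cB,
\]
with first functor $W\mapsto(0,W,0)$, is a Poincar\'e--Karoubi sequence.
\end{lemma}
\begin{proof}
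By \eqref{eq:PhiN} and \eqref{eq:mapN}, the first sentence restates that \eqref{sq} is a pullback square. By \eqref{eq:mapN}, the functor $j=j_1\oplus j_2$ is a fully faithful left adjoint of $\pi$. So $\pi$ is a Verdier projection, and $\pi_!\Phi_\cN\simeq j^*\Phi_\cN\simeq\Phi_{A'}\oplus\Phi_B$. The structure on the kernel is read off from \eqref{eq:PhiN}.
\end{proof}

Let $\cQ$ be the idempotent completion of $\cN/\cA$, let $p\colon\cN\to\cQ$ be the projection, and put $k_1=pj_1$ and $k_2=pj_2$. Every object of $\cN$ sits in a cofibre sequence
\[
j_1X\oplus j_2Y\lto(X,W,Y)\lto(0,W,0).
\]
Hence $\cN$ is generated by $j_1A'$, $j_2B$ and $(0,B',0)$. Applying the same sequence to $i(A)$ shows that $p(0,B',0)\simeq\Sigma(e_1\oplus e_2)$. Thus $e_1\oplus e_2$ generates $\cQ$, and we define $C=A'\boxdot B$ to be the Poincar\'e ring $(\cQ,e_1\oplus e_2)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
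(1) By \eqref{eq:mapN} we have
\[
\map(iA,j_1A')\simeq\fib(A'\to B')\simeq J,\qquad\map(iA,j_2B)\simeq\fib(B\to B')\simeq I
\]
as right $A$-modules. So $\Gamma_\cA(j_1A')\simeq i(J)$ and $\Gamma_\cA(j_2B)\simeq i(I)$, where we extend $i$ to all modules. For a right $A$-module $M$ we have $\map(j_1A',iM)\simeq M\otimes_AA'$ and $\map(j_2B,iM)\simeq M\otimes_AB$. Moreover, there are no maps between $j_1A'$ and $j_2B$ in either direction. Since $\map(pz,pz')\simeq\cof(\map(z,\Gamma_\cA z')\to\map(z,z'))$, we obtain
\begin{align*}
\map(e_1,e_1)&\simeq\cof(J\otimes_AA'\to A')\simeq B\otimes_AA',&\map(e_2,e_1)&\simeq\Sigma J\otimes_AB,\\
\map(e_2,e_2)&\simeq\cof(I\otimes_AB\to B)\simeq A'\otimes_AB,&\map(e_1,e_2)&\simeq\Sigma I\otimes_AA'.
\end{align*}
These equivalences are natural in the square.

Let $\cL\subseteq\cN$ be the subcategory on which $W\to X_{B'}$ is an equivalence. This is the lax pullback of \cite{LT}. It contains $i(\cA)$ and $j_2B$, and $A'\odot B$ is by definition the endomorphism ring of $j_2B$ in $\cL/\cA$. As $\cL/\cA\to\cN/\cA$ is fully faithful, this ring is $\End(e_2)$. The case of $e_1$ is symmetric.

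(2) For $x\in\cA$, the dual of $j_1fx$ is $(fDx,(Dx)_{B'},0)$, which is the cofibre of $j_2gDx\to iDx$. Applying $p$ gives $D\alpha\simeq\Sigma\beta D$. Next, maps $j_1X\to ix$ are the same as maps $X\to fx$. The pointwise formula for Kan extensions therefore gives $j_1^*i_!\simeq f_!$. Restricting the fibre sequence of Lemma~\ref{lem:quot} along $j_1$ yields the fibre sequence $f_!\Phi_A\to\Phi_{A'}\to k_1^*\Phi_C$. The other two formulas are symmetric.

(3) Let $\cN_0$ and $\cQ_0$ be the categories attached to the constant square with value $B'$. Here $I=J=0$. By (1) the ring is $B'\times B'$, and by (2) the duality exchanges the two factors and the Poincar\'e structure vanishes on each of them. So the Poincar\'e functor $\Hyp(B')\to\cQ_0$ adjoint to $k_1$ is an equivalence of categories. Both sides have zero linear part, so it is an equivalence of Poincar\'e categories. The square \eqref{sq} maps to the constant square, and by naturality in (1) the induced maps on the diagonal are the multiplication maps.

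(4) The projections $\pi$ for $\cN$ and for $\cN_0$ have the same kernel, by Lemma~\ref{lem:N}. Hence the square
\[
\begin{tikzcd}
F(\cN)\ar[r]\ar[d]&F(A')\oplus F(B)\ar[d]\\
F(\cN_0)\ar[r]&F(B')\oplus F(B')
\end{tikzcd}
\]
is cartesian. We pull it back along $F(i)\colon F(B')\to F(\cN_0)$, whose composite with the lower map is the diagonal and whose cofibre is $F(\cQ_0)$. This gives
\[
F(A')\times_{F(B')}F(B)\simeq F(\cN)\times_{F(\cN_0)}F(B')\simeq\fib\big(F(\cN)\to F(\cQ_0)\big).
\]
Since $F(\cQ)$ is the cofibre of $F(A)\to F(\cN)$, the cofibre of the map from $F(A)$ to the right-hand side is $\fib(F(\cQ)\to F(\cQ_0))$.
\end{proof}

\begin{rem}\label{rem:LT}
Let \eqref{sq} be a pullback square of plain $\E_1$-rings, and let $E$ be a localizing invariant of stable $\infty$-categories. The categories $\cN$ and $\cQ$ and the ring $C$ are still defined. Applying Theorem~\ref{thm:main} to the hyperbolic square, with underlying rings $A\times A^\op$ and so on, gives the sequence in (4) for $E$ as a direct summand. Its last term is $\fib(E(C)\to E(B'\times B'))$.

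Now $\pi$ induces an equivalence $E(\cL)\simeq E(A')\oplus E(B)$ by \cite[Proposition 10]{Tam}. The functor $(X,W,Y)\mapsto\cof(W\to X_{B'})$ vanishes on $\cL$ and is an equivalence on $\ker\pi$. So $E(\cL)\to E(\cN)\to E(B')$ is a fibre sequence, and hence so is $E(A'\odot B)\to E(C)\to E(B')$. Comparing with the constant square identifies $\fib(E(C)\to E(B'\times B'))$ with $\fib(E(A'\odot B)\to E(B'))$. We recover \eqref{eq:LT}.
\end{rem}

\begin{rem}
The proof of (4) does not use generators. With $\cQ$ in place of $C$, it applies to any square of Poincar\'e categories for which the first assertion of Lemma~\ref{lem:N} holds.
\end{rem}

\section{Applications to Tor-independent squares}

\subsection{Preliminaries}

Let \eqref{sq} be a pullback square of Poincar\'e rings. The functor $(x,y)\mapsto\map(Dx,y)$ on $\Perf(A)$ extends to a pairing $\langle-,-\rangle$ on $\RMod(A)$ which preserves colimits in each variable. It is symmetric, and $\langle t,-\rangle=0$ only for $t=0$. For a ring with involution it is the tensor product over $A$. We put
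\[
\Lambda_I=\fib(\Lambda_A\to\Lambda_{A'}),\qquad\Lambda_J=\fib(\Lambda_A\to\Lambda_B),
\]
viewed as right $A$-modules.

\begin{dfn}\label{def:tor}
The square \eqref{sq} is \emph{Tor-independent} if $\langle I\oplus\Lambda_I,\,J\oplus\Lambda_J\rangle=0$.
\end{dfn}

Let $\cI$ and $\cJ$ be the localizing subcategories of $\RMod(A)$ generated by $I\oplus\Lambda_I$ and by $J\oplus\Lambda_J$. Note that $t\otimes_AI\in\cI$ and $t\otimes_AJ\in\cJ$ for every module $t$.

\begin{lemma}\label{lem:tor}
\begin{enumerate}
\item The fibre of $A'\otimes_AB\to B'$ is $\Sigma^2I\otimes_AJ$. It vanishes if and only if $\langle I,J\rangle=0$.
\item If \eqref{sq} is Tor-independent, then $A'\otimes_AB\simeq B'\simeq B\otimes_AA'$, and $\cI$ is stable under $-\otimes_AA'$ and $-\otimes_AB'$. The analogous statement holds for $\cJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $A\to A'\times_{A'\otimes_AB}B$ has fibre $I\otimes_AJ$. It is a section of the map to $A'\times_{B'}B$, whose fibre is $\Omega\fib(A'\otimes_AB\to B')$. This gives the formula in (1).

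Both $\langle t\otimes_AB,u\rangle$ and $\langle t,u\otimes_AB\rangle$ extend $(x,y)\mapsto\map(Dgx,gy)$, compatibly with the maps from $\langle t,u\rangle$. Passing to fibres gives
\begin{equation}\label{eq:adj}
\langle t\otimes_AJ,u\rangle\simeq\langle t,u\otimes_AJ\rangle.
\end{equation}
With $t=I$ and $u=A$ this proves the rest of (1), because $DA$ generates $\Perf(A)$.

The equivalences in (2) follow from (1) and the symmetry of the pairing. Let $t\in\cI$. The fibre sequence $t\otimes_AI\to t\to t\otimes_AA'$ shows that $t\otimes_AA'\in\cI$. By \eqref{eq:adj} and $\langle\cI,\cJ\rangle=0$ we have $t\otimes_AJ=0$. Hence $t\otimes_AB'\simeq t\otimes_AB\otimes_AA'\simeq t\otimes_AA'$.
\end{proof}

\subsection{Polarized Poincar\'e categories}

We now isolate the structure that $\Perf(A'\boxdot B)$ carries in the Tor-independent case.

\begin{dfn}
A \emph{polarization} of a Poincar\'e category $\cU$ is a subcategory $\cK$ such that $\cK$ and $D\cK$ generate $\cU$ as a thick subcategory. For a localizing invariant $F$ we put
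\[
\wF(\cU,\cK)=\cof\big(F(\Hyp(\cK))\to F(\cU)\big).
\]
The \emph{radical} $\Rad(\cK)$ is the localizing subcategory of those $t=\colim t_j$ in $\Ind(\cK)$, with $t_j\in\cK$, for which
\[
\colim_j\Lambda(Dt_j)=0\qquad\text{and}\qquad\colim_j\Bil(Dt_j,Dy)=0\quad\text{for all }y\in\cK.
\]
The polarization is \emph{orthogonal} if $\Lambda|_\cK$ and the objects $t_y=\Bil(-,y)|_\cK$, for $y\in\cK$, lie in $\Rad(\cK)$.
\end{dfn}

In both conditions it suffices to let $y$ run through a set of generators of $\cK$.

\begin{lemma}\label{lem:lag}
If $\Phi$ vanishes on $\cK$ or on $D\cK$, then $\wF(\cU,\cK)=0$ for every localizing invariant $F$.
\end{lemma}
\begin{proof}
By symmetry we may assume that $\Phi|_\cK=0$, so that $\map(\cK,D\cK)=0$. The objects $u$ which sit in a fibre sequence $x\to u\to Dy$ with $x,y\in\cK$ then form a subcategory $\cU_0$. It is closed under the duality, and its closure under retracts is $\cU$. The inclusion $\cK\to\cU_0$ has the right adjoint $u\mapsto x$, and $\Bil(\cK,u)$ vanishes only for $u\in\cK$. Thus $\cK$ is a Lagrangian in $\cU_0$. The isotropic decomposition principle \cite[\S3.2]{II} says that $\Hyp(\cK)\to\cU_0$ is then inverted by every group-like additive functor, and in particular by $F$.
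\end{proof}

The next proposition is the surgery step. We first adjoin objects through which the bilinear pairing on $\cK$ factors, and then divide them out. Orthogonality ensures that the second move does not change $\wF$.

\begin{prop}\label{prop:step}
Let $\cK$ be an orthogonal polarization of $\cU$. There are a Poincar\'e category $\cU'$ with an orthogonal polarization $\cK'$, and a Poincar\'e functor $\varphi\colon\cU\to\cU'$ sending $\cK$ to $\cK'$, with the following properties.
\begin{enumerate}
\item The map $\wF(\cU,\cK)\to\wF(\cU',\cK')$ is an equivalence for every localizing invariant $F$.
\item The map $\Bil(x,y)\to\Bil'(\varphi x,\varphi y)$ is null for all $x,y\in\cK$.
\item If $\Bil$ vanishes on $\cK\times\cK$, then $\Phi'$ vanishes on $\cK'$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cS\subseteq\Ind(\cK)$ be the stable subcategory generated by $\Lambda|_\cK$ and the objects $t_y$, and let $\cK^+$ be the one generated by $\cK$ and $\cS$. Both are small, and $\cS\subseteq\Rad(\cK)$.

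\medskip\noindent\emph{Step 1. A Poincar\'e category $\cU^+$ containing $\cU$ and $\cK^+$.}
We use a variant of the Tate objects of \cite{II}. Extend $\Phi$ to $\Pro(\cU)$ by sending formal limits to colimits, and then to $\Ind(\Pro(\cU))$ by sending formal colimits to limits. The extension is reduced and $2$-excisive, and its cross effect is given by the same rule in each variable.

For $t=\colim t_j$ in $\Ind(\cU)$ put $Dt=\lim Dt_j\in\Pro(\cU)$. For $w=\lim w_k$ in $\Pro(\cU)$ we have
\[
\Bil(w,Dt)=\colim_{j,k}\map(w_k,t_j)=\map(w,t).
\]
Both sides send formal colimits in $w$ to limits, so this holds for all $w\in\Ind(\Pro(\cU))$. Consequently also
\[
\Bil(w,t)=\lim_j\map(w,Dt_j)=\map(w,Dt).
\]
Let $\cU^+$ be the stable subcategory generated by $\cU$, $\cK^+$ and $D\cK^+$. By the two formulas, the cross effect on $\cU^+$ is represented by a functor $D$ which exchanges $t$ and $Dt$. The biduality map of $t$ is an equivalence, by naturality along the maps $t_j\to t$. That of $Dt$ is then one by the triangle identity. So $\cU^+$ is a Poincar\'e category, polarized by $\cK^+$.

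\medskip\noindent\emph{Step 2. The map $\wF(\cU,\cK)\to\wF(\cU^+,\cK^+)$ is an equivalence.}
Write $t\in\cK^+$ as $\colim t_j$ with $t_j\in\cK$. The diagram $(t_j)$ computes both $\Gamma_\cK t$ and $\Gamma_\cU t$. Hence $\cK^+/\cK\to\cU^+/\cU$ is fully faithful, and its image is a polarization. The left Kan extension of $\Phi|_\cU$ has the value $\colim\Phi(Dt_j)=\Phi(Dt)$ on $Dt$. By Lemma~\ref{lem:quot}, the Poincar\'e structure of $\cU^+/\cU$ therefore vanishes on $D(\cK^+/\cK)$. By (P3) and (P4), the cofibre of the map in question is $\wF(\cU^+/\cU,\cK^+/\cK)$. It vanishes by Lemma~\ref{lem:lag}.

\medskip\noindent\emph{Step 3. Definition of $\cU'$ and proof of \textup{(1)}.}
For $s\in\cS$ and $z\in\cK^+$, the inclusion $\cS\subseteq\Rad(\cK)$ gives
\begin{equation}\label{eq:iso}
\map(Ds,z)=\Bil(Ds,Dz)=0,\qquad\Phi(Ds)=\colim_j\Phi(Ds_j)=0.
\end{equation}
Let $\cE\subseteq\cU^+$ be generated by $\cS$ and $D\cS$, and put $\cU'=\cU^+/\cE$ and $\cK'=\cK^+/\cS$. Since $\map(D\cS,\cS)=0$, we have $L_\cE=L_\cS L_{D\cS}$. For $z\in\cK^+$, \eqref{eq:iso} gives $L_{D\cS}z=z$, so that $\Gamma_\cE z=\Gamma_\cS z$. Thus $\cK'\to\cU'$ is fully faithful, and we obtain a fibre sequence
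\[
\wF(\cE,\cS)\lto\wF(\cU^+,\cK^+)\lto\wF(\cU',\cK').
\]
The first term vanishes by \eqref{eq:iso} and Lemma~\ref{lem:lag}. Together with Step 2 this proves (1).

\medskip\noindent\emph{Step 4. If $t\in\Ind(\cK')$ and $\varphi^*t\in\Rad(\cK)$, then $t\in\Rad(\cK')$.}
For $z\in\cK^+$, the object $\Gamma_\cE z$ is a filtered colimit of objects of $\cS$, and $\Phi$ vanishes on $D\cS$. So the left Kan extension of $\Phi|_\cE$ vanishes on $Dz$, and Lemma~\ref{lem:quot} gives $\Phi'(Dz)\simeq\Phi(Dz)$. By Step 1, the covariant functor $\Phi D$ on $\cK^+$ is left Kan extended from $\cK$. As $\cK^+\to\cK'$ is a localization, $\Phi'D|_{\cK'}$ is the left Kan extension of $\Phi D|_\cK$ along $\varphi$.

By (P1), the same holds for linear and bilinear parts. Extending these to ind-objects by colimits, we get
\[
\Lambda'(Dt)\simeq\Lambda(D\varphi^*t),\qquad\Bil'(Dt,Dy')\simeq\Bil(D\varphi^*t,D\varphi^*y')\quad\text{for }y'\in\cK'.
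\]
The claim follows, since $\varphi^*y'$ is a filtered colimit of objects of $\cK$.

\medskip\noindent\emph{Step 5. Orthogonality of $\cK'$, and proof of \textup{(2)} and \textup{(3)}.}
Let $y\in\cK$ and put $Z=L_{D\cS}(Dy)$. For $x\in\cK$, Step 1 shows that the functor $\Bil(x,-)$ on $\cK^+$ is represented by $t_x$. As $t_x\in\cS$, we find
\[
(\Gamma_{D\cS}Dy)(x)=\colim_{y\to s\in\cS}\Bil(x,s)=(\Gamma_\cS t_x)(y)=\Bil(x,y).
\]
So $Z$ vanishes on $\cK$. By Lemma~\ref{lem:quot}, $\Bil'(-,\varphi y)$ pulls back to $L_\cS Z$ on $\cU^+$. The map $Dy\to L_\cS Z$ factors through $Z$, which proves (2). Moreover, $(L_\cS Z)|_\cK\simeq\Sigma(\Gamma_\cS Z)|_\cK$ is a colimit of objects of $\cS$, and so lies in $\Rad(\cK)$.

Let $\Lambda^+$ be the linear part on $\cU^+$. It vanishes on $D\cS$ by \eqref{eq:iso}, so $\Lambda'$ pulls back to $L_\cS\Lambda^+$. The restriction of $L_\cS\Lambda^+$ to $\cK$ is the cofibre of $(\Gamma_\cS\Lambda^+)|_\cK\to\Lambda|_\cK$, and again lies in $\Rad(\cK)$. Since $\varphi(\cK)$ generates $\cK'$, Step 4 shows that $\cK'$ is orthogonal.

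Finally, assume that $\Bil$ vanishes on $\cK\times\cK$, and hence on $\cK^+\times\cK^+$. Then $Dy$ and the objects of $D\cS$ restrict to zero on $\cK^+$, and so do $Z$ and $L_\cS Z$. Furthermore, $\Phi|_{\cK^+}$ is then the exact functor represented by $\Lambda|_\cK\in\cS$. So $L_\cS\Lambda^+$ vanishes on $\cK^+$ as well. This proves (3).
\end{proof}

\begin{thm}\label{thm:orth}
If $\cK$ is an orthogonal polarization of $\cU$, then $\wF(\cU,\cK)=0$ for every finitary localizing invariant $F$.
\end{thm}
\begin{proof}
Iterating Proposition~\ref{prop:step} gives a sequence $(\cU_n,\cK_n)$. Let $(\cU_\infty,\cK_\infty)$ be its colimit. By (1) and since $F$ is finitary, $\wF(\cU,\cK)\simeq\wF(\cU_\infty,\cK_\infty)$. By (2), the bilinear part vanishes on $\cK_\infty$.

We claim that $\cK_\infty$ is orthogonal. It remains to see that $\Lambda_\infty|_{\cK_\infty}$ lies in the radical. The spectra whose vanishing is required are coends over $\cK_\infty$ of $\Lambda_\infty$ with $\Lambda_\infty(D-)$ or with $\Bil_\infty(D-,Dy)$. By (P2), each is the colimit over $n$ of the corresponding coends over $\cK_n$. These vanish because $\cK_n$ is orthogonal.

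We apply Proposition~\ref{prop:step} once more. By (3), the Poincar\'e structure vanishes on the resulting polarization, and Lemma~\ref{lem:lag} finishes the proof.
\end{proof}

\subsection{Excision}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The assertion about quadratic Poincar\'e rings is Lemma~\ref{lem:tor}(1). Assume that \eqref{sq} is Tor-independent, and let $\cK\subseteq\Perf(C)$ be the thick subcategory generated by $e_1$. By Theorem~\ref{thm:main}(2), $D\cK$ is generated by $e_2$, so $\cK$ is a polarization. By Lemma~\ref{lem:tor}(2) and Theorem~\ref{thm:main}(3), the ring map $\End(e_1)\to B'$ is an equivalence. Hence so is the composite $\Hyp(\cK)\to\Perf(C)\to\Hyp(B')$, and the last term in Theorem~\ref{thm:main}(4) is $\wF(\Perf(C),\cK)$. By Theorem~\ref{thm:orth} it suffices to show that $\cK$ is orthogonal.

Let $t$ be the restriction to $\cK$ of $\Lambda_C$ or of $\map(-,e_2)$. Let $u$ be the restriction to $D\cK$ of $\Lambda_C$ or of $\map(-,e_1)$. Then $t$ is a right $B'$-module, $\bar u=u(De_1)$ is a left $B'$-module, and we have to show that $t\otimes_{B'}\bar u=0$.

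By Theorem~\ref{thm:main}, the underlying $A$-module $\alpha^*t$ is either $\cof(\Lambda_A\otimes_AA'\to\Lambda_{A'})$ or $\Sigma I\otimes_AA'$. The second lies in $\cI$ by Lemma~\ref{lem:tor}(2). So does the first, because the composite $\Lambda_A\to\Lambda_A\otimes_AA'\to\Lambda_{A'}$ has fibre $\Lambda_I$ and its first map has fibre $\Lambda_A\otimes_AI$. In the same way $\beta^*u\in\cJ$. The equivalence $D\alpha\simeq\Sigma\beta D$ now gives
\[
t'\otimes_A\bar u\simeq\Omega\langle t',\beta^*u\rangle=0\qquad\text{for all }t'\in\cI.
\]
Finally, $t\otimes_{B'}\bar u$ is the realization of the bar construction with terms $t\otimes_A(B')^{\otimes_An}\otimes_A\bar u$. These all vanish, as $\cI$ is stable under $-\otimes_AB'$.
\end{proof}

\begin{rem}
Suppose that the defect of $f$ vanishes. Then $A'\otimes_AI=0$, and so $J\otimes_AI=0$, as $J$ is an $A'$-module. Hence $\End(e_1)\simeq B'$, and Lemma~\ref{lem:lag} applies directly to $\cK$. This gives excision for all localizing invariants, finitary or not. It is the situation of \cite[\S4.4]{II}.
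\end{rem}

\begin{ex}
Theorem~\ref{thmA} also applies when neither defect vanishes. Let $M$ be the Brown--Comenetz dual of the sphere spectrum $\Sph$, so that $M\neq0$ and $M\otimes M=0$ \cite[\S7]{HP}. Take $A=\Sph$, the trivial square-zero extensions $A'=B=\Sph\oplus M$ and $B'=\Sph\oplus M\oplus M$ with the two inclusions, and the quadratic structures. Then $I=J=\Omega M$, so the square is Tor-independent. Both off-diagonal entries of $A'\boxdot B$ are equivalent to $M$.
\end{ex}

\section{Applications to truncating invariants}

\begin{dfn}\label{def:trunc}
A Poincar\'e ring $R$ is \emph{connective} if the ring $R$ is connective and $\Sigma^{-d}DR$ is a finitely generated projective $R$-module for some integer $d$. A localizing invariant is \emph{truncating} if it inverts every map of connective quadratic Poincar\'e rings which is bijective on $\pi_0$.
\end{dfn}

We recall from \cite[\S3]{I} how quadratic Poincar\'e rings are classified. A quadratic Poincar\'e structure on $\Perf(R)$ is given by the $R\otimes R$-module $M=\Bil(R,R)$ together with its involution, which exchanges the two actions. The module $M$ has to be \emph{invertible}: it is perfect for one action, and the other induces an equivalence $R\to\End_R(M)$. A map of quadratic Poincar\'e rings is given by a ring map $R\to R'$ and an equivariant map $M\to M'$ which induces an equivalence $M\otimes_RR'\simeq M'$, for one and hence for both actions. Given such a map with $M$ invertible, $M'$ is automatically invertible, since $\End_{R'}(M')\simeq\map_R(M,M\otimes_RR')\simeq R'$.

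\begin{proof}[Proof of Theorem~\ref{thmB}]
Let \eqref{sq} be a pullback square of connective quadratic Poincar\'e rings. Then $I$ and $J$ are $(-1)$-connective. By Theorem~\ref{thm:main}, the ring $C$ is connective and quadratic, and $\Sigma^{-d-1}DC$ is projective if $\Sigma^{-d}DA$ is. The same applies to the constant square. So $C\to\Hyp(B')$ is a map of connective quadratic Poincar\'e rings, with underlying ring map $C\to B'\times B'$.

\medskip\noindent\emph{Step 1. Assertion \textup{(1)} holds if $f$ and $g$ are surjective on $\pi_0$.}
In this case $I$ and $J$ are connective. The off-diagonal entries of $C$ are then $1$-connective. By Lemma~\ref{lem:tor}(1), the maps from the diagonal entries to $B'$ have $2$-connective fibres. Thus $C\to B'\times B'$ is bijective on $\pi_0$, and we conclude by Theorem~\ref{thm:main}(4).

\medskip\noindent\emph{Step 2. Assertion \textup{(2)}.}
We adapt the proof of \cite[Corollary 3.5]{LT}. Let $(R,M)\to(R',M')$ be the given map. Precomposing $F$ with a shift of Poincar\'e structures, we may assume that $M$ is projective. Then $(R,M)\to(\pi_0R,\pi_0M)$ is a map of Poincar\'e rings which $F$ inverts, and likewise for $R'$. So we may assume that everything is discrete and that $R'=R/\fa$ with $\fa$ nilpotent.

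The kernel of $M\to M'$ equals $M\fa$ for either action. As the two actions commute, they also define the same submodules $M\fa^n$. Using the Poincar\'e rings $(R/\fa^n,M/M\fa^n)$, we reduce to the case $\fa^2=0$. Consider the squares of complexes, concentrated in degrees $1$ and $0$,
\[
\begin{tikzcd}
R\ar[r]\ar[d]&R/\fa\ar[d]\\
{[\fa\hookrightarrow R]}\ar[r]&{[\fa\xrightarrow{0}R/\fa]}
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
M\ar[r]\ar[d]&M/M\fa\ar[d]\\
{[M\fa\hookrightarrow M]}\ar[r]&{[M\fa\xrightarrow{0}M/M\fa].}
\end{tikzcd}
\]
The left one is a pullback square of differential graded rings. The right one is a square of modules with involution over it. Since $M$ is projective, each of its terms is the extension of scalars of $M$. We thus have a pullback square of connective quadratic Poincar\'e rings to which Step 1 applies. Its lower map is bijective on $\pi_0$, so $F$ inverts it. Hence $F$ inverts the upper map.

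\medskip\noindent\emph{Step 3. Assertion \textup{(1)} in general.}
By assumption, $\pi_0\End(e_2)\to\pi_0B'$ is bijective. The object $De_1$ is a shift of a retract of a finite sum of copies of $e_2$, compatibly with the map to the constant square. So $\pi_0\End(e_1)\to\pi_0B'$ is bijective as well. Hence $\pi_0C\to\pi_0B'\times\pi_0B'$ is surjective, and its kernel consists of the off-diagonal matrices. A product of two such matrices is diagonal and lies in the kernel, so it is zero. By Step 2, $F$ inverts $C\to\Hyp(B')$, and Theorem~\ref{thm:main}(4) finishes the proof.
\end{proof}

Following \cite{LT}, a map is $n$-connective if its fibre is, and a square is $n$-cartesian if its total fibre is $n$-connective.

\begin{cor}\label{cor:GW}
Let \eqref{sq} be as in Theorem~\ref{thmB}\textup{(1)}. Then $\LL$ sends it to a pullback square, and the total fibre of $\GW(\square)$ is the $C_2$-homotopy orbit spectrum of the total fibre of $\KK(\square)$. If $A'\otimes_AB\to B'$ is $n$-connective for some $n\geq1$, then $\GW(\square)$ is $n$-cartesian.
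\end{cor}
\begin{proof}
The algebraic $\pi$-$\pi$ theorem \cite[Corollary 1.2.33]{III} says that the quadratic $L$-theory of $(R,M)$ agrees with that of $(\pi_0R,\pi_0M)$ if $R$ is connective and $M$ is projective. Shifting the Poincar\'e structure only shifts $L$. The negative $K$-groups of a connective ring depend only on $\pi_0$ by \cite[Theorem 9.53]{BGT}. So the second sequence in \eqref{eq:IV} shows that $\LL$ is truncating, and Theorem~\ref{thmB} applies. The first sequence in \eqref{eq:IV} then identifies the total fibre. Under the last assumption, $\KK(\square)$ is $n$-cartesian by \cite[Theorem A]{LT}, and homotopy orbits preserve connectivity.
\end{proof}

\section{An example}

In this section we prove Theorem~\ref{thmC}. For a commutative ring $R$, there is a unique Poincar\'e structure on $\Perf(R)$ whose value on a finitely generated projective module is its group of symmetric bilinear forms \cite[\S4.2]{I}. This is the \emph{genuine symmetric} structure. By \cite[Theorem A]{HS} and the cofinality theorem of \cite{IV}, the group $\GW_0(R)$ for this structure is the Grothendieck group of unimodular symmetric forms over $R$.

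We consider the Milnor square
\[
\begin{tikzcd}
A=\F_2[x,y]/(xy)\ar[r]\ar[d]&\F_2[y]=B\ar[d]\\
A'=\F_2[x]\ar[r]&\F_2=B'.
\end{tikzcd}
\]
The groups of symmetric $n\times n$ matrices over these rings form a homotopy pullback square for every $n$. So this is a pullback square of Poincar\'e rings. For $a\in\{0,x\}$ and $b\in\{0,y\}$, the form
\[
q_{a,b}=\begin{pmatrix}a&1\\1&b\end{pmatrix}
\]
on $P=A^2$ is unimodular, because $ab=0$. We put
\[
\zeta=[q_{x,y}]-[q_{x,0}]-[q_{0,y}]+[q_{0,0}]\in\GW_0(A).
\]

\begin{lemma}\label{lem:nonzero}
The class $\zeta$ is non-zero.
\end{lemma}
\begin{proof}
We use an invariant in the spirit of Kato's work on forms in characteristic two \cite{Kato}. Let $\fm=(x,y)$. A unimodular symmetric form $q$ on a finitely generated projective module $N$ induces a non-degenerate form $\bar q$ on the $\F_2$-vector space $V=N/\fm N$. The map $v\mapsto q(v,v)\in A/\fm^2$ is additive and vanishes on $\fm N$. Its coefficients of $x$ and $y$ are therefore linear forms $\lambda_x$ and $\lambda_y$ on $V$.

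The element $\kappa(q)=\bar q^{-1}(\lambda_x,\lambda_y)\in\F_2$ is invariant under isometry and additive under orthogonal sum. So it defines a homomorphism on $\GW_0(A)$. We have $\kappa(q_{x,y})=1$. For each of the other three forms, $\lambda_x$ or $\lambda_y$ vanishes. Hence $\kappa(\zeta)=1$.
\end{proof}

Theorem~\ref{thmC} follows from Lemma~\ref{lem:nonzero} and the next proposition.

\begin{prop}
For every commutative square of Poincar\'e categories
\[
\begin{tikzcd}
\Perf(A)\ar[r]\ar[d]&\Perf(B)\ar[d]\\
\Perf(A')\ar[r]&\cC
\end{tikzcd}
\]
in which the upper and the left functor are the given ones, $\zeta$ maps to zero in $\pi_0\big(\GW(A')\times_{\GW(\cC)}\GW(B)\big)$.
\end{prop}
\begin{proof}
Evaluating the four functors $\Omega^\infty\Phi$ on $P$ and its images gives a square $T$ of $\E_\infty$-groups, which is discrete at the corners $A$, $A'$ and $B$. Consider the pushout squares of pointed spaces
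\[
X=\begin{tikzcd}[row sep=small,column sep=small]S^0\ar[r]\ar[d,equal]&*\ar[d]\\S^0\ar[r]&*\end{tikzcd}
\qquad\text{and}\qquad
Y=\begin{tikzcd}[row sep=small,column sep=small]S^0\ar[r,equal]\ar[d]&S^0\ar[d]\\{*}\ar[r]&*\end{tikzcd}
\]
A map from a pushout square to $T$ is the same as a map of the underlying spans. The form $\xi=\left(\begin{smallmatrix}x&0\\0&0\end{smallmatrix}\right)$ vanishes over $B$, so it defines a map $X\to T$. Likewise $\eta=\left(\begin{smallmatrix}0&0\\0&y\end{smallmatrix}\right)$ defines a map $Y\to T$. Adding these two maps and the constant $q_{0,0}$, we get a map of squares $X\times Y\to T$.

At the initial corner this map picks out the four forms $q_{a,b}$. Every component of every corner of $X\times Y$ is hit from the initial corner, so the map takes values in Poincar\'e forms throughout. Composing with the natural map from Poincar\'e objects to $\Omega^\infty\GW$ gives a map from the square of spectra $\Sigma^\infty_+(X\times Y)$ to the square of Grothendieck--Witt spectra. It sends
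\[
z=[1,1]-[1,0]-[0,1]+[0,0]\in\pi_0\Sigma^\infty_+(S^0\times S^0)
\]
to $\zeta$.

It thus suffices to show that $z$ vanishes in the pullback $\Sigma^\infty_+S^0\times_\Sph\Sigma^\infty_+S^0$. The map $\Sigma^\infty_+S^0\to\Sph$ has a section, so $\pi_0$ of this pullback injects into $\pi_0\Sigma^\infty_+S^0\oplus\pi_0\Sigma^\infty_+S^0$. Both projections $S^0\times S^0\to S^0$ send $z$ to zero.
\end{proof}

\end{document}
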